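\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Convexity and Rigidity in Space Forms]{A Short Proof of the Convexity and
Rigidity\\ of Semi-Definite Immersions into Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42 (primary), 53C24, 53C45 (secondary).}
\keywords{semi-definite second fundamental form -- convexity -- rigidity -- space form.}

\begin{abstract}
By a theorem of de Lima and de Andrade, a compact connected submanifold of a sphere or
hyperbolic space whose second fundamental form is semi-definite, and not identically
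zero, is a rigid convex hypersurface of a totally geodesic submanifold. We give a short
self-contained proof. Convexity and the reduction of codimension are obtained from a pencil
of hyperplanes and a second derivative test for the mean curvature field. Rigidity is
obtained from the divergence theorem, by a single argument for all dimensions and both signs
of the curvature.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems govern closed surfaces of positive curvature in $\R^3$: they are
convex, by Hadamard, and they are determined by their metrics, by Cohn-Vossen.
R.~Sacksteder \cite{sacksteder1,sacksteder2} extended both to hypersurfaces of nonnegative
curvature. The difficulty of this extension lies at the points where the second
fundamental form degenerates. It may change sign there, and the metric need not determine
it locally.

M.~do Carmo and E.~Lima \cite{docarmo-lima}, and then L.~Jonker \cite{jonker}, carried the
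convexity theorem to Euclidean submanifolds of any codimension with semi-definite second
fundamental form. M.~do Carmo and F.~Warner \cite{docarmo-warner} treated hypersurfaces of
spheres and hyperbolic spaces, leaving rigidity in the latter as a conjecture. These two
lines of work were joined, and the conjecture proved, by R.~F.~de Lima and
R.~L.~de Andrade \cite[Theorem 1]{delima-andrade} (see also the survey \cite{survey}).
The purpose of this note is to give a simpler proof of their theorem. We write $Q_c^m$
for the sphere $S^m$ if $c=1$, and for the hyperbolic space $\h^m$ if $c=-1$. Any other
$c\ne0$ reduces to these by scaling.

\begin{theorem}[de Lima -- de Andrade]\label{th-main}
Let $M^n$, $n\ge2$, be a compact connected Riemannian manifold, and let
$f:M^n\to Q_c^{n+p}$ be an isometric immersion whose second fundamental form is
semi-definite and not identically zero. Then:
\begin{itemize}[parsep=1ex]
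\item[\rm i)] $f$ embeds $M$ onto the boundary of a compact convex subset of a totally
geodesic $Q_c^{n+1}\subset Q_c^{n+p}$, and $M$ is diffeomorphic to $S^n$. If $c=1$, this
subset lies in an open hemisphere.
\item[\rm ii)] The hypersurface $f:M^n\to Q_c^{n+1}$ is rigid, that is, every isometric
immersion $M^n\to Q_c^{n+1}$ is congruent to it. Moreover, every isometric immersion
$M^n\to Q_c^{n+p}$ with semi-definite second fundamental form is congruent to $f$.
\end{itemize}
\end{theorem}

The first sentence of (ii) is the rigidity established in \cite{delima-andrade}. It cannot
be read as rigidity among all isometric immersions into $Q_c^{n+p}$, which always fails
when $p\ge2$ (see Remark \ref{rem-bending}).

The proof in \cite{delima-andrade} rests on several global theorems. For (i), it takes a
point of definiteness from a theorem of Dajczer and Gromoll on relative nullity, adapts the
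hemisphere argument of \cite{docarmo-warner}, and applies Jonker's classification of
complete Euclidean submanifolds three times. For (ii), it distinguishes three cases, which
are settled by rigidity theorems of do Carmo and Warner, of Fomenko and Gajubov, and of
Sacksteder. Recently, M.~Ghomi \cite{ghomi} found a new approach to convexity in
codimension one, which works in much more general ambient spaces. He controls the sign of
the second fundamental form by a maximum principle, and concludes with a theorem of
Alexander, or with theorems of Eschenburg, Kasue and Bishop. In the sphere, his theorem
assumes that the hypersurface lies in an open hemisphere.

Our proof uses no earlier convexity or rigidity theorem and no nullity foliation. Beyond
the fundamental equations of submanifolds, its tools are Sard's theorem, the divergence
theorem, and the simple connectivity of $S^n$. The main point in (i) is the inequality
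\[
\ip{H(x)}{f(y)}\ge0\qquad\forall\,x,y\in M,
\]
where $c=1$ and $H$ is the mean curvature field. A pencil of hyperplanes gives it when the
second fundamental form is definite at $x$ (Proposition \ref{prop-pencil}). A second
derivative test shows that a negative minimum could occur only at such an $x$
(Proposition \ref{prop-maximum}). The same two propositions yield the reduction of
codimension and the hemisphere. For (ii), we integrate two divergences
(Proposition \ref{prop-rigidity}).

Each of these steps has its ancestors. That nondegenerate critical points of height
functions are extrema is the starting point of \cite{docarmo-lima}, and our pencil argument
is a variant of G.~Reeb's argument for foliations whose singularities are centers
\cite{reeb}. Proposition \ref{prop-maximum} is in the spirit of Hilbert's lemma
\cite{hilbert}, and commutes derivatives as in Simons' identity \cite{simons}. The use of
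central projections comes from \cite{docarmo-warner,delima-andrade}, and the covering
argument goes back to Hadamard. The first integral formula in
Proposition \ref{prop-rigidity} is the extension of Herglotz's formula \cite{herglotz} due
to P.~Guan and X.~S.~Shen \cite{guan-shen}, who deduced rigidity when the normalized scalar
curvature is strictly greater than $c$. We add a second integration, which disposes of the
degenerate points. It is close to the device used, for another purpose, in
\cite[Lemma 2.3]{ghomi}.

Section \ref{sec-preliminaries} fixes notation. The three propositions, which are
independent of each other, occupy Sections \ref{sec-pencils}, \ref{sec-maxima} and
\ref{sec-integral}. They are put together in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-preliminaries}

In all that follows, $M^n$ is smooth, compact, connected and without boundary, and $n\ge2$.
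The local facts recalled here can be found in \cite{dajczer}.

We regard $Q_c^m$ as the quadric $\ip zz=c$ of $\R^{m+1}$. The scalar product is Euclidean
for $c=1$. For $c=-1$ it is Lorentzian, with the last coordinate timelike, and we take the
upper sheet. Complete totally geodesic submanifolds are the sections of $Q_c^m$ by linear
subspaces.

Let $f:M^n\to Q_c^{n+p}$ be an isometric immersion. We view its tangent spaces $T_xM$ and
its normal spaces $T_xM^\perp\subset T_{f(x)}Q_c^{n+p}$ as subspaces of $\R^{n+p+1}$. The
second fundamental form is $\alpha$, the shape operators are given by
$\ip{A_\eta X}Y=\ip{\alpha(X,Y)}\eta$, and $H=\tr\alpha$. The Codazzi equation says that
$(\nabla_X\alpha)(Y,Z)$ is symmetric in $X,Y,Z$, and the Gauss equation reads
\begin{equation}\label{eq-gauss}
R(X,Y)Z=c\,(\ip YZX-\ip XZY)+A_{\alpha(Y,Z)}X-A_{\alpha(X,Z)}Y.
\end{equation}
In particular, the scalar curvature of $M$ is $n(n-1)c+|H|^2-|\alpha|^2$. By the
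fundamental theorem of hypersurfaces, two isometric immersions $M^n\to Q_c^{n+1}$ which
have the same shape operator, for some choice of unit normal fields, are \emph{congruent},
that is, they differ by an ambient isometry.

For $a\in\R^{n+p+1}$, the gradient of the \emph{height function} $h_a=\ip fa$ is the
component of $a$ tangent to $M$, and
\begin{equation}\label{eq-hessian}
\Hess h_a(X,Y)=\ip{\alpha(X,Y)}a-c\,h_a\ip XY.
\end{equation}
A \emph{singular zero} of a function is a zero which is also a critical point. Thus $x$ is
a singular zero of $h_a$ exactly when $a\in T_xM^\perp$, and then the Hessian of $h_a$ at
$x$ is $A_a$.

The form $\alpha$ is \emph{semi-definite} if no shape operator, at any point, has two
eigenvalues of opposite signs. In this case $A_\eta=0$ whenever $\tr A_\eta=\ip H\eta$
vanishes. Hence $\alpha=0$ where $H=0$, while
\begin{equation}\label{eq-alpha}
\alpha(X,Y)=\frac{\ip{A_HX}Y}{|H|^2}\,H\quad\text{and}\quad A_H\ge0
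\qquad\text{where } H\ne0.
\end{equation}
We call $x$ a \emph{definite point} if some shape operator at $x$ is definite. By
\eqref{eq-alpha}, this amounts to $A_H>0$ at $x$.

\section{Pencils of Hyperplanes}\label{sec-pencils}

We first show that, in the sphere, a hyperplane with a nondegenerate tangency supports the
whole submanifold.

\begin{proposition}\label{prop-pencil}
Let $f:M^n\to S^{n+p}$ have semi-definite second fundamental form. If $\eta\in T_xM^\perp$
and $A_\eta>0$, then $h_\eta(y)>0$ whenever $f(y)\ne\pm f(x)$. In particular,
$h_\eta\ge0$ on $M$.
\end{proposition}

\begin{proof}
The set $f^{-1}\{\pm f(x)\}$ is finite, so its complement is connected. Since $h_\eta>0$ on
a punctured neighborhood of $x$, it suffices to show that $h_\eta$ has no zero $y$ in this
complement. Suppose it has one. Put $a=\eta$ and choose $b$ with $h_b(x)=1$ and $h_b(y)=0$.
Then
\begin{itemize}[parsep=1ex]
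\item[(A)] $h_a$ and $h_b$ have a common zero;
\item[(B)] on some closed ball $D\subset M$, we have $h_b>0$ and
$\min_Dh_a/h_b<\min_{\partial D}h_a/h_b$.
\end{itemize}
Condition (B) is open in $(a,b)$. Adding small vectors of $T_yM$ to $a$ and $b$, we make
the gradients of $h_a$ and $h_b$ independent at the common zero $y$. After that, (A) also
survives small perturbations.

The manifold $TM^\perp$ has dimension $n+p$. So, by Sard's theorem, we may assume that $b$
belongs to no normal space, and then that $a$ is a regular value of the equidimensional map
\[
G:TM^\perp\times\R\to\R^{n+p+1},\qquad G(z,\zeta,t)=\zeta+tb.
\]
Consider the \emph{sections} $\Sigma_v=h_v^{-1}(0)$, where $v$ is a unit vector of
${\rm span}\{a,b\}$. They all contain the nonempty set $Z=\{h_a=h_b=0\}$, and each point of
$M-Z$ lies on exactly one of them. We claim that
\begin{equation}\label{eq-isolated}
\text{every singular zero of $h_v$ is isolated in $\Sigma_v$ and lies outside $Z$.}
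\end{equation}
Indeed, $h_b$ has no singular zeros. If $z$ is a singular zero of $h_\zeta$, with
$\zeta=a-tb$, then $G(z,\zeta,t)=a$, so $dG$ is invertible at $(z,\zeta,t)$. Its image is
contained in $f(z)^\perp+\R b$, whence $h_b(z)\ne0$. When $\zeta$ is moved by normal
parallel transport in a direction $X\ne0$, its derivative is $-A_\zeta X$, whence
$A_\zeta X\ne0$. So the Hessian $A_\zeta$ is nonsingular, and therefore definite. This
proves \eqref{eq-isolated}.

Let $W$ be the union of those connected components of sections which meet $Z$. By
\eqref{eq-isolated}, such a component $L$ of $\Sigma_v$ is a compact hypersurface along
which $dh_v\ne0$. We check that $W$ is closed and open.

\emph{$W$ is closed.} Any sequence of such components $L_k\subset\Sigma_{v_k}$ has a
subsequence along which $v_k\to v$ and $L_k$ converges in the Hausdorff metric. The limit
is a connected subset of $\Sigma_v$ that meets $Z$, so it lies in $W$.

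\emph{$W$ is open.} Near a point of $Z$, by \eqref{eq-isolated}, $h_a$ and $h_b$ are part of
a coordinate system centered at that point. The sections are linear hyperplanes in these
coordinates, so a small coordinate ball lies in $W$. Next, let $z\in L-Z$, with
$L\subset\Sigma_v$ as above. Take a neighborhood $L\times[-\epsilon,\epsilon]$ of $L$ on
which $h_v$ is the second coordinate. For $w$ close to $v$, the section $\Sigma_w$ meets
this neighborhood in a graph over $L$. The graph is connected and contains $L\cap Z$, so it
lies in $W$. Since $z\notin Z$, every point close to $z$ belongs to some $\Sigma_w$ with
$w$ close to $v$, and hence to $W$.

Therefore $W=M$. However, by (B), $h_a/h_b$ has a local minimum at some point $z$, with
value $t$, say. Then $z$ is a singular zero of $h_{a-tb}$, and \eqref{eq-isolated} gives
$z\notin W$, a contradiction.
\end{proof}

\section{Maxima of the Mean Curvature Field}\label{sec-maxima}

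The next result is local. It will both produce definite points and allow us to pass from
them to the other points.

\begin{proposition}\label{prop-maximum}
Let $f:M^n\to S^{n+p}$ have semi-definite second fundamental form, and let
$b\in\R^{n+p+1}$. If $\ip Hb$ attains a positive maximum at $x$, then $x$ is a definite
point.
\end{proposition}

\begin{proof}
Otherwise, by \eqref{eq-alpha}, there is a unit vector $e\in T_xM$ with
$\alpha(e,\cdot)=0$. Extend it to a local field $E$ by parallel transport along the
geodesics issuing from $x$. Since $H(x)\ne0$, \eqref{eq-alpha} gives
$\alpha(E,E)=\phi H$ near $x$, where $\phi$ is smooth, $\phi\ge0$ and $\phi(x)=0$. Thus
$d\phi=0$ and $\Delta\phi\ge0$ at $x$. Differentiating along those geodesics, we get, for
$Y\in T_xM$,
\begin{equation}\label{eq-derivatives}
(\nabla_Y\alpha)(e,e)=0\quad\text{and}\quad(\nabla^2_{Y,Y}\alpha)(e,e)=\Hess\phi(Y,Y)\,H.
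\end{equation}
By \eqref{eq-gauss}, $R(e,Y)e=\ip Yee-Y$. So the Codazzi equation and the Ricci identity
give
\begin{align*}
(\nabla^2_{e,e}\alpha)(Y,Y)-(\nabla^2_{Y,Y}\alpha)(e,e)
&=(\nabla^2_{e,Y}\alpha-\nabla^2_{Y,e}\alpha)(e,Y)\\
&=-\alpha(R(e,Y)e,Y)=\alpha(Y,Y),
\end{align*}
the other two curvature terms, $R^\perp(e,Y)\alpha(e,Y)$ and $\alpha(e,R(e,Y)Y)$, being
zero. Let $\gamma$ be the geodesic with $\gamma'(0)=e$. Taking the trace in $Y$, we obtain
\[
\nabla^\perp_{\gamma'}\nabla^\perp_{\gamma'}H=(1+\Delta\phi)H\quad\text{at }x.
\]

This is also the ordinary second derivative of $H\circ\gamma$ in $\R^{n+p+1}$. Indeed,
\[
(H\circ\gamma)'=\nabla^\perp_{\gamma'}H-A_H\gamma'.
\]
The first term is a normal field, and its derivative at $0$ is normal because every shape
operator annihilates $e$. The tangent field $A_H\gamma'$ vanishes at $0$, and so does its
derivative: for $Y$ parallel along $\gamma$, the Codazzi equation and
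\eqref{eq-derivatives} yield
\[
\ip{A_H\gamma'}Y'(0)=\ip{(\nabla_e\alpha)(e,Y)}H=\ip{(\nabla_Y\alpha)(e,e)}H=0.
\]
Consequently $\ip{H\circ\gamma}b''(0)=(1+\Delta\phi(x))\ip{H(x)}b>0$, which is impossible
at a maximum.
\end{proof}

\section{Two Integral Formulas}\label{sec-integral}

We now consider hypersurfaces $f:M^n\to Q_c^{n+1}$ which admit a unit normal field $\xi$
and a vector $a\in\R^{n+2}$ such that, everywhere on $M$,
\begin{equation}\label{eq-star}
A_\xi\ge0,\qquad\ip\xi a>0,\qquad c\ip fa>0.
\end{equation}

\begin{proposition}\label{prop-rigidity}
If two isometric immersions $f,g:M^n\to Q_c^{n+1}$ satisfy \eqref{eq-star}, each with its
own $\xi$ and $a$, then they are congruent.
\end{proposition}

\begin{proof}
Write $A=A_\xi$, $\mu=\ip\xi a$ and $u=c\ip fa$, and let $B,\nu,v$ be the corresponding
objects for $g$. By \eqref{eq-hessian},
\[
\Hess u=c(\mu A-uI)\quad\text{and}\quad\Hess v=c(\nu B-vI).
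\]
Set
\[
T=A-B,\qquad\tau=\tr T,\qquad P=\tau I-T,\qquad\delta=\tfrac12(\tau^2-|T|^2).
\]
The Codazzi equation gives $\Div P=0$. As $f$ and $g$ induce the same scalar curvature,
\[
\ip P{A+B}=\big((\tr A)^2-|A|^2\big)-\big((\tr B)^2-|B|^2\big)=0.
\]
Together with $\ip P{A-B}=2\delta$, this gives $\ip PA=\delta$ and $\ip PB=-\delta$. It
follows that $\delta\le0$. For if $\delta>0$, then $|\tau|>|T|$, so $P$ is definite, and its
products with $A\ge0$ and $B\ge0$ cannot have opposite signs.

From these identities we get
\begin{equation}\label{eq-divergence}
\begin{aligned}
\Div(P\nabla u)&=c\,\big(\mu\delta-(n-1)u\tau\big),\\
\Div(P\nabla v)&=c\,\big(-\nu\delta-(n-1)v\tau\big).
\end{aligned}
\end{equation}
Since $P$ is symmetric, they combine into the formula of Guan and Shen:
\[
0=\int_M\Div(vP\nabla u-uP\nabla v)=c\int_M(v\mu+u\nu)\,\delta.
\]
The weight $v\mu+u\nu$ is positive. Hence $\delta=0$, that is, $|T|=|\tau|$ on $M$.

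The field $X=P\nabla u$ therefore vanishes wherever $\tau$ does. So its flow $\Phi_t$ maps
each of the open sets $U_\pm=\{\pm\tau>0\}$ onto itself, and \eqref{eq-divergence} gives
\[
0=\frac d{dt}\Big|_{t=0}{\rm vol}\,\Phi_t(U_\pm)=\int_{U_\pm}\Div X
=-c\,(n-1)\int_{U_\pm}u\tau.
\]
As $u>0$, both sets are empty. Thus $|T|=|\tau|=0$, so $A=B$, and $f$ and $g$ are
congruent.
\end{proof}

\section{Proof of Theorem \ref{th-main}}\label{sec-proof}

\begin{proof}[Proof of {\rm (i)}]
We begin by establishing three facts.
\begin{itemize}[parsep=1ex]
\item[(a)] $f$ has a definite point.
\item[(b)] $f(M)$ lies in a linear subspace $V$ of dimension $n+2$.
\item[(c)] For each $x\in M$, some nonzero linear functional on $V$ vanishes at $f(x)$ and
is nonnegative on $f(M)$.
\end{itemize}

Let $c=1$. Since $H\not\equiv0$, some function $\ip Hb$ has a positive maximum, and
Proposition \ref{prop-maximum} gives a definite point $x_0$. If $\eta\in T_{x_0}M^\perp$ is
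orthogonal to $H(x_0)$, then $A_{H(x_0)+t\eta}=A_{H(x_0)}>0$. By
Proposition \ref{prop-pencil}, $h_{H(x_0)}+th_\eta\ge0$ for all $t\in\R$, which forces
$h_\eta\equiv0$. These vectors $\eta$ form a space of dimension $p-1$, so (b) holds, and we
regard $f$ as a hypersurface of the unit sphere of $V$.

Next, we have
\begin{equation}\label{eq-key}
\ip{H(x)}{f(y)}\ge0\qquad\forall\,x,y\in M.
\end{equation}
Otherwise, for some $y$, the function $\ip H{-f(y)}$ would have a positive maximum at a
point $x$. This point would be definite by Proposition \ref{prop-maximum}, and
$h_{H(x)}(y)<0$ would contradict Proposition \ref{prop-pencil}.

Let $S$ be the set of points having a unit normal $\eta$ with $h_\eta\ge0$. It is closed
and, by \eqref{eq-key}, contains the nonempty set $\{H\ne0\}$. If $U$ were a component of
$M-S$, then $\alpha$ would vanish on $U$, so the normal line would be constant on the
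closure of $U$. This closure meets $S$, because $M$ is connected, and we would get
$U\subset S$. Hence $S=M$, which is (c).

Let now $c=-1$. Dividing by the Euclidean norm maps $\h^{n+p}$ diffeomorphically onto an
open subset of $S^{n+p}$, and turns $f$ into an immersion $\bar f=\lambda f$ into the
sphere, with $\lambda>0$. For any linear functional $\ell$, the functions $\ell\circ f$ and
$\ell\circ\bar f=\lambda\,(\ell\circ f)$ have the same singular zeros, and their Hessian
forms there differ by the factor $\lambda$. These forms are the components of the second
fundamental forms of $f$ and $\bar f$ in the normal directions. So $\bar f$, with its
induced metric, satisfies the hypotheses of the theorem and has the same definite points as
$f$. Thus (a), (b) and (c) hold for $\bar f$, and hence for $f$.

From now on, $c=\pm1$ and $Q_c^{n+1}=V\cap Q_c^{n+p}$. The set $f(M)$ spans $V$, since $f$
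is not totally geodesic. We claim that $f$ satisfies \eqref{eq-star} with
\[
a=\int_Mf.
\]
By (c), each $x$ has a unit normal $\xi(x)\in V$ with $h_{\xi(x)}\ge0$. This function is
not identically zero, so $\ip{\xi(x)}a=\int_Mh_{\xi(x)}>0$. The last inequality singles out
$\xi(x)$ among the two unit normals, and shows that $\xi$ is smooth. Also $A_\xi\ge0$,
being a Hessian at a minimum. For $c=-1$, the inequality $c\ip fa>0$ holds because any two
points of $\h^{n+1}$ have negative scalar product. For $c=1$, integrating the equation
$\Delta f=H-nf$, which is the trace of \eqref{eq-hessian}, gives
\[
n\ip{f(y)}a=\int_M\ip{H(x)}{f(y)}\,dx.
\]
The integrand is nonnegative by \eqref{eq-key}. By Proposition \ref{prop-pencil}, it is
positive at all but finitely many definite points, and the definite points form a nonempty
open set. This proves the claim.

The set $\Omega=\{z\in Q_c^{n+1}\,;\,c\ip za>0\}$, which contains $f(M)$, is an open
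hemisphere or the whole of $\h^{n+1}$. The central projection $\varphi(z)=z/(c\ip za)$ maps
it diffeomorphically onto the affine hyperplane $\Pi=\{z\in V\,;\,c\ip za=1\}$, or onto an
open ball of $\Pi$, and makes geodesic segments correspond to straight segments. Let
$F=\varphi\circ f$, and let $K\subset\varphi(\Omega)$ be the convex hull of $F(M)$. It is
compact and, since $f(M)$ spans $V$, has an interior point $o$ in $\Pi$.

The tangent hyperplane $\xi(x)^\perp\cap\Pi$ of $F$ at $x$ supports $K$. So $F(x)$ lies on
$\partial K$, and this hyperplane misses $o$. Therefore
\[
\frac{F-o}{|F-o|}:M\to S^n
\]
is a local diffeomorphism. It is a covering because $M$ is compact, and a diffeomorphism
because $n\ge2$. Each ray from $o$ meets $\partial K$ exactly once, so $F$ embeds $M$ onto
$\partial K$. Thus $f$ embeds $M$ onto the boundary of the compact convex set
$\varphi^{-1}(K)$.
\end{proof}

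\begin{proof}[Proof of {\rm (ii)}]
By \eqref{eq-gauss} and \eqref{eq-alpha}, the sectional curvatures of $M$ are at least $c$,
and they exceed $c$ at the definite point given by (a). Let $g:M\to Q_c^{n+1}$ be an
isometric immersion. By the Gauss equation, its principal curvatures satisfy
$\kappa_i\kappa_j\ge0$ for $i\ne j$, so its second fundamental form is semi-definite. Hence
the first assertion of (ii) is the case $p=1$ of the second.

Let then $g:M\to Q_c^{n+p}$ be an isometric immersion with semi-definite second fundamental
form. It is not totally geodesic, since $M$ does not have constant curvature $c$. By the
proof of (i), after an ambient isometry, $g$ takes values in the same $Q_c^{n+1}$ as $f$,
and both satisfy \eqref{eq-star}. By Proposition \ref{prop-rigidity}, they differ by an
isometry of $Q_c^{n+1}$, and this isometry extends to $Q_c^{n+p}$.
\end{proof}

\begin{remark}\label{rem-bending}
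For $p\ge2$, semi-definiteness cannot be dropped from the second assertion of (ii). The
curve $\beta(\theta)=\frac12(\cos2\theta,\sin2\theta,\sqrt3)$ has unit speed and lies in
$S^2$, so
\[
\Psi(r\cos\theta,r\sin\theta,w)=(r\beta(\theta),w),\qquad r>0,\quad|\theta|<\pi/2,
\]
is an isometric immersion of the open half $\{z_1>0\}$ of $Q_c^{n+1}$ into $Q_c^{n+2}$. By
(i), we may place $f(M)$ in this half, and $\theta$ is not constant on $f(M)$. For
$\theta\ne\theta'$,
\[
\ip{\beta(\theta)}{\beta(\theta')}=\tfrac12\big(1+\cos^2(\theta-\theta')\big)
>\cos(\theta-\theta').
\]
Hence $\Psi$ changes the ambient distance between some two points of $f(M)$, and
$\Psi\circ f$ is not congruent to $f$.
\end{remark}

\end{document}
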